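\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cu}{\square}
\newcommand{\muD}{\mu_{\mathrm D}}
\newcommand{\muN}{\mu_{\mathrm N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Lifshitz constant for random conductances]{The Lifshitz constant and the Donsker--Varadhan law for random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

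\begin{abstract}
We determine the constant in the Lifshitz tail of the Anderson Hamiltonian $-\nabla\cdot a\nabla+V$ on $\Z^d$, $d\ge2$, with bounded i.i.d.\ conductances $a$ and i.i.d.\ traps $V$. We also obtain the exact annealed and quenched logarithmic asymptotics of the survival probability of the associated random walk. The conductances may be uniformly elliptic, or may have a stretched exponential tail at zero with any exponent. When this tail is thin, the constant is given by a free boundary problem whose integrand is built from exponential moments of a subadditive energy. It is strictly smaller than the constant predicted by homogenization, unless the conductances are deterministic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal description of the results}
This paper concerns the bottom of the spectrum of the random operator
\begin{equation}\label{e.H}
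Hu(x)=\sum_{y\sim x}a(x,y)\bigl(u(x)-u(y)\bigr)+V(x)u(x),\qquad x\in\Z^d .
\end{equation}
The conductances $a$ and the potential $V\ge0$ are independent i.i.d.\ fields. A site is free of traps, meaning that $V=0$ there, with probability $e^{-\nu}$. The operator $-H$ generates a random walk among the conductances $a$ which is killed at rate $V$. We write $Z_t$ for the probability that this walk survives until time $t$, and $N(E)$ for the integrated density of states of $H$.

If all conductances are equal to a constant $b$, then the theorem of Donsker and Varadhan gives the asymptotics of $\log\E[Z_t]$, which is of order $t^{d/(d+2)}$, and with it the Lifshitz tail
\begin{equation}\label{e.classical}
\log N(E)\sim-\nu\,\omega_d\,(b\lambda_d)^{d/2}E^{-d/2}\qquad\text{as } E\to0 .
\end{equation}
Here $\omega_d$ is the volume of the unit ball and $\lambda_d$ is the principal Dirichlet eigenvalue of $-\Delta$ in it. The states of energy $E$ live on trap-free islands of diameter about $E^{-1/2}$. These islands are large, so for random conductances one might expect \eqref{e.classical} to hold with the homogenized conductance $\bar a$ in place of $b$.

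We show that this is false and we find the correct constant. For uniformly elliptic conductances, for example, we prove that
\begin{equation*}
\lim_{t\to\infty}\frac{-\log\E[Z_t]}{t^{d/(d+2)}}
=\inf_{\|f\|_{L^2}=1}\Bigl(\int_{\R^d}\psi(\nabla f)+\nu\,|\supp f|\Bigr).
\end{equation*}
The integrand $\psi$ is a convex function determined by the law of the conductances, and $\psi(p)<\bar a|p|^2$ for every $p\neq0$ if they are not deterministic. The same number determines the Lifshitz constant and the almost sure decay of $Z_t$, so that homogenization predicts the wrong answer even for a typical environment. If small conductances are likely enough, a second mechanism takes over, in which the walk is held by a few very weak edges. We obtain the constant in that regime too, and at the threshold between the two.

\subsection{Motivation and earlier work}
The asymptotics \eqref{e.classical} were predicted by Lifshitz \cite{Lif}. They follow from the work of Donsker and Varadhan \cite{DV1,DV2} by a Tauberian argument, see \cite{Nak,PF}. The quenched survival asymptotics are due to Sznitman \cite{Szn} in the continuum and to Antal \cite{Ant} on the lattice. Biskup and K\"onig \cite{BK} treated a large class of nonnegative i.i.d.\ potentials. In these results the kinetic part of the operator is the Laplacian.

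For uniformly elliptic random conductances, comparison of quadratic forms gives the exponent $d/2$, with different constants in the upper and lower bounds. Lifshitz-type bounds for operators with both diagonal and off-diagonal disorder on more general graphs were obtained by Shou, Wang and Zhang \cite{SWZ}. As far as we know, the existence of the limiting constant has not been established for any nontrivial law of uniformly elliptic conductances when $d\ge2$.

The long-time analysis of \eqref{e.H} was proposed by K\"onig, Salvi and Wolff \cite[Section~1.2]{KSW} and again by K\"onig and Wolff \cite[Section~1.7]{KW}. These two papers are the closest to ours. They consider the walk without traps, confined to a box, under the assumption $\log\P[a\le\ep]\sim-D\ep^{-\eta}$. The first proves an annealed large deviation principle for the local times in a fixed box. The second treats boxes of growing side $L$ and discovers a transition at $\eta=d/2$. For $\eta>d/2$ it proves a large deviation principle when $L^{d+2}\ll t(\log t)^{-(1+\eta)/\eta}$. For $\eta\le d/2$ and $L^d\ll t^{\eta/(1+\eta)}$ it estimates the probability of confinement in terms of the constant called $\kappa S$ below. In both ranges the relevant conductances tend to zero, which leads to explicit formulas. The islands of the trapping problem have $L^{d+2}\asymp t$ and lie outside these ranges. On them the conductances remain of order one and keep oscillating. For uniformly elliptic conductances, \cite{KW} proves a quenched large deviation principle, which is governed by $\bar a$. A different question, that of Lyapunov exponents for random conductances and time-dependent potentials, is studied in \cite{EHM}.

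\subsection{Overview of the argument}
Clearing the traps from an island of diameter $L=t^{1/(d+2)}$ has probability $\exp(-cL^d)$. Changing the effective conductance of the island by a fixed amount has a probability of the same order. We therefore need a version of homogenization which keeps track of events this rare.

We start from the subadditive quantity of Dal Maso and Modica \cite{DM}, the least energy in a cube with affine boundary values of slope $p$. We define $\psi(p)$ from its exponential moment instead of its mean. Such averages of subadditive quantities appear in the work of Wouts \cite{Wou} on dilute Ising interfaces, and $\psi$ plays the part of the surface tension in the large deviation theory of gradient fields \cite{DGI}. Armstrong and Smart \cite{AS} and Armstrong and Mourrat \cite{AM} paired the Dirichlet energy with a second quantity which has no boundary condition, and showed that the limits of the two means are in convex duality. We prove that the duality persists for exponential moments. This encloses $\psi$ between two convergent sequences of finite-volume quantities.

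The lower bound for $\E[Z_t]$ comes from gluing minimizers in small cubes. The upper bound has two parts. The first is deterministic. By averaging over truncation levels, a technique going back to Maz'ya (see \cite{BCLS}), we replace a ground state by a function which has almost the same Rayleigh quotient, has no peaks, and lives on a connected set with few traps. If this set is small, we sum over lattice animals and use a discrete Sobolev inequality. If it is macroscopic, the rescaled function lies in a compact subset of $L^2$. This alternative is a form of concentration--compactness \cite{Lio}, and it is what allows us to treat the critical exponent $\eta=d/2$. The second part bounds the cost of a macroscopic profile. For this we carry out the blow-up argument of Fonseca and M\"uller \cite{FM} inside an exponential moment.

\subsection{Hypotheses and main results}
Throughout, $d\ge2$. We write $a_i(x)=a(x,x+e_i)$, and we use $a$ and $V$ also for a single conductance and a single value of the potential. We make three assumptions.
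\begin{enumerate}
\item[(P1)] The conductances are i.i.d.\ with values in $(0,1]$.
\item[(P2)] The variables $V(x)$ are i.i.d.\ with values in $[0,\infty]$ and are independent of the conductances, and $\P[V=0]=e^{-\nu}$ with $\nu\in(0,\infty)$.
\item[(P3)] We have $-\ep^{\eta}\log\P[a\le\ep]\to D$ as $\ep\to0$, where either $\eta=d/2$ and $D\in(0,\infty]$, or $\eta\in(0,d/2)$ and $D\in(0,\infty)$.
\end{enumerate}
Uniformly elliptic laws, and stretched exponential tails with exponent greater than $d/2$, correspond to $\eta=d/2$ and $D=\infty$.

The operator $H$ acts on square summable functions which vanish where $V=\infty$. Let $p_t(x,y)$ be the kernel of $e^{-tH}$, extended by zero. Then $Z_t=\sum_yp_t(0,y)$, and $N$ is the distribution function of the expected spectral measure at the origin, so that
\[
\int_{[0,\infty)} e^{-tE}\,dN(E)=\E[p_t(0,0)] .
\]
For $u:\Z^d\to\R$ and $F\subseteq\Z^d$ we set $\nabla_iu(x)=u(x+e_i)-u(x)$ and
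\[
\En_F(u)=\sum_{x\in F}\sum_{i=1}^da_i(x)\,(\nabla_iu(x))^2,\qquad \En=\En_{\Z^d}.
\]
We write $|p|_r^r=\sum_i|p_i|^r$ and $\ell_p(x)=p\cdot x$. A cube of side $n$ is a translate $\cu=z+\cu_n$ of $\cu_n=\{0,\dots,n-1\}^d$, and its interior is $\cu^\circ=z+\{1,\dots,n-1\}^d$. Define
\begin{equation*}
\muD(\cu,p)=\min_{\supp w\subseteq\cu^\circ}\En_\cu(\ell_p+w),\qquad
\psi_n(p)=-\frac1{n^d}\log\E\bigl[e^{-\muD(\cu_n,p)}\bigr].
\end{equation*}
We show in Lemma~\ref{l.psi} that $\psi=\lim_n\psi_n=\inf_n\psi_n$ exists and is convex. The cost of the best macroscopic island is
\begin{equation}\label{e.chi}
\chi=\inf\Bigl\{\int_{\R^d}\psi(\nabla f)+\nu\,|\supp f|\ :\ f\in C^1_c(\R^d),\ \|f\|_{L^2}=1\Bigr\}.
\end{equation}
To describe the cost of trapping by weak edges, let
\[
\gamma=\frac{\eta}{1+\eta},\qquad r=2\gamma,\qquad
c_\eta(\theta)=\min_{s>0}\,(s+\theta s^{-\eta})=(1+\eta)\,\eta^{-\gamma}\theta^{1-\gamma},
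\]
and put $\kappa=c_\eta(D)\in(0,\infty]$ and
\[
S=\inf\Bigl\{\sum_{x\in\Z^d}|\nabla u(x)|_r^r\ :\ u\text{ finitely supported},\ \|u\|_2=1\Bigr\}.
\]
Finally, set
\[
\chi_*=\begin{cases}\min\{\chi,\kappa S\}&\text{if }\eta=d/2,\\ \kappa S&\text{if }\eta<d/2,\end{cases}
\qquad\qquad \Lambda=\eta^\eta\Bigl(\frac{\chi_*}{1+\eta}\Bigr)^{1+\eta},
\]
so that $c_\eta(\Lambda)=\chi_*$.

\begin{theorem}[Annealed survival and the Lifshitz constant]\label{t.main}
Assume (P1)--(P3). Then $0<\chi_*<\infty$,
\[
\lim_{t\to\infty}t^{-\gamma}\log\E[Z_t]=-\chi_*\qquad\text{and}\qquad
\lim_{E\to0}E^{\eta}\log N(E)=-\Lambda .
\]
\end{theorem}

\begin{theorem}[Quenched survival]\label{t.quenched}
Assume (P1)--(P3) and that $V$ is bounded. Then, almost surely,
\[
\lim_{t\to\infty}\frac{(\log t)^{1/\eta}}{t}\log Z_t=-\Bigl(\frac\Lambda d\Bigr)^{1/\eta}.
\]
\end{theorem}

Our last result describes the constant when $D=\infty$, in which case $\chi_*=\chi$. The homogenized conductance $\bar a>0$ is defined, as usual, by
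\[
\bar a|p|^2=\lim_{n\to\infty}n^{-d}\,\E[\muD(\cu_n,p)] .
\]
Let $a_-$ be the essential infimum of $a$. We also introduce
\[
\muN(\cu,q)=\max_{u:\Z^d\to\R}\Bigl(\sum_{x\in\cu}q\cdot\nabla u(x)-\En_\cu(u)\Bigr),\qquad
\varphi_n(q)=\frac1{n^d}\log\E\bigl[e^{\muN(\cu_n,q)}\bigr],
\]
and we denote the Legendre transform by a star.

\begin{theorem}[Duality and the failure of homogenization]\label{t.constant}
Assume (P1)--(P3) with $\eta=d/2$ and $D=\infty$.
\begin{enumerate}
\item[(i)] For every $n$ we have $\varphi_n^*\le\psi\le\psi_n$, and both bounds converge pointwise to $\psi$.
\item[(ii)] If $a$ is not deterministic, then $\psi(p)<\bar a|p|^2$ for every $p\ne0$, and
\[
\nu\,\omega_d\,(a_-\lambda_d)^{d/2}<\Lambda<\nu\,\omega_d\,(\bar a\lambda_d)^{d/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $V$ takes only the values $0$ and $\infty$, then $\E[Z_t]$ is the annealed expectation of $\exp(-\nu R_t)$, where $R_t$ is the number of sites visited up to time $t$ by the walk among the conductances $a$. Theorem~\ref{t.main} thus extends the theorem of \cite{DV2} on the range of a random walk.
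\end{remark}

\begin{remark}
The atom of $V$ at zero makes the cost of clearing an island proportional to its volume, and hence comparable to the cost of altering its conductances. We do not treat potentials without such an atom.
\end{remark}

\subsection{Outline}
Section~\ref{s.structure} reduces Theorem~\ref{t.main} to two estimates for principal eigenvalues. In Section~\ref{s.psi} we study $\psi$ and prove the first estimate. Section~\ref{s.profile} bounds the cost of a macroscopic profile, and Section~\ref{s.upper} uses this bound to prove the second estimate. Theorems~\ref{t.constant} and~\ref{t.quenched} are proved in Sections~\ref{s.constant} and~\ref{s.quenched}.

\section{Annealed asymptotics: reduction to eigenvalue estimates}\label{s.structure}

Assumptions (P1)--(P3) are in force from now on. Constants $C$ and $c$ are positive and deterministic, and may change from line to line. They may depend on parameters which have been fixed, but never on $t$ or on the large scale $L$.

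\subsection{The two estimates behind Theorem~\ref{t.main}}
For a finite set $B\subseteq\Z^d$, the principal Dirichlet eigenvalue of $H$ in $B$ is
\[
\lambda(B)=\inf\Bigl\{\En(u)+\sum_xV(x)u(x)^2\ :\ \supp u\subseteq B,\ \|u\|_2=1\Bigr\}\in(0,\infty].
\]
Here and below, $\infty\cdot0=0$.

\begin{proposition}\label{p.lower}
We have $0<\chi_*<\infty$. For every $\delta>0$ there are deterministic sets $A_t\subseteq\Z^d$ with $|A_t|\le Ct$ such that
\[
\liminf_{t\to\infty}t^{-\gamma}\log\E\bigl[e^{-t\lambda(A_t)}\bigr]\ge-\chi_*-\delta .
\]
\end{proposition}

\begin{proposition}\label{p.upper}
Fix $\delta\in(0,1]$ and $R\ge1$, and let $m=\lceil Rt^{(1-\gamma)/2}\rceil$. Then
\[
\limsup_{t\to\infty}t^{-\gamma}\log\E\bigl[e^{-(1+\delta)t\lambda(\cu_m)}\bigr]\le-\chi_* .
\]
\end{proposition}

We also use two standard facts. The first is de Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT}: if $\pi$ is a finite measure on $[0,\infty)$ and $\theta\in(0,\infty)$, then
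\begin{equation}\label{e.taub}
\lim_{\ep\to0}\ep^\eta\log\pi([0,\ep])=-\theta
\quad\Longleftrightarrow\quad
\lim_{t\to\infty}t^{-\gamma}\log\int e^{-ts}\,d\pi(s)=-c_\eta(\theta).
\end{equation}
The second is the IMS localization bound: there is $C_0(d)$ such that, for all finite $B$ and all $m\ge1$,
\begin{equation}\label{e.ims}
\lambda(B)\ge\min\bigl\{\lambda(z+\cu_m):(z+\cu_m)\cap B\neq\emptyset\bigr\}-C_0m^{-2}.
\end{equation}
To see this, take $\zeta$ supported in $\cu_m$ with $\|\zeta\|_2=1$ and $\|\nabla\zeta\|_2\le C/m$, and let $\zeta_z=\zeta(\cdot-z)$. For neighbors $x$ and $y$ we have
\[
\sum_{z\in\Z^d}\bigl((\zeta_zu)(x)-(\zeta_zu)(y)\bigr)^2=(u(x)-u(y))^2+u(x)u(y)\sum_{z\in\Z^d}(\zeta_z(x)-\zeta_z(y))^2 .
\]
Hence $\sum_z\En(\zeta_zu)\le\En(u)+C_0m^{-2}\|u\|_2^2$. Since $\sum_z\zeta_z^2=1$, this gives \eqref{e.ims}.

\subsection{Proof of Theorem~\ref{t.main}}
For a finite set $A$, the kernel $p_t$ dominates the Dirichlet kernel in $A$, whose trace is at least $e^{-t\lambda(A)}$. By stationarity,
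\begin{equation}\label{e.Zlow}
\E[Z_t]\ge\E[p_t(0,0)]\ge|A|^{-1}\,\E\bigl[e^{-t\lambda(A)}\bigr].
\end{equation}
The walk jumps at rate at most $2d$. So if $B_t=[-Ct,Ct]^d\cap\Z^d$ with $C$ large, it leaves $B_t$ before time $t$ with probability at most $e^{-t}$. It follows that
\begin{equation}\label{e.Zup}
Z_t\le|B_t|^{1/2}e^{-t\lambda(B_t)}+e^{-t}.
\end{equation}
Let $m$ be as in Proposition~\ref{p.upper}. Then \eqref{e.Zup}, \eqref{e.ims} and stationarity give, for large $t$,
\[
\E[Z_{(1+\delta)t}]\le Ct^{3d/2}\exp\bigl(2C_0R^{-2}t^\gamma\bigr)\,\E\bigl[e^{-(1+\delta)t\lambda(\cu_m)}\bigr]+e^{-t}.
\]
We apply Proposition~\ref{p.upper} and let $R\to\infty$ and $\delta\to0$. Together with \eqref{e.Zlow} and Proposition~\ref{p.lower}, this shows that $t^{-\gamma}\log\E[Z_t]$ and $t^{-\gamma}\log\E[p_t(0,0)]$ both tend to $-\chi_*$. The statement about $N$ now follows from \eqref{e.taub}. \qed

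\section{The annealed energy density}\label{s.psi}

In this section we construct $\psi$, extend the variational problem \eqref{e.chi} to functions of bounded variation, and prove Proposition~\ref{p.lower}.

\subsection{Consequences of the tail assumption}
Let $h(s)=-\log\E[e^{-sa}]$. If $D<\infty$, then \eqref{e.taub} gives
\begin{equation}\label{e.h}
h(s)\sim\kappa s^\gamma\qquad\text{as }s\to\infty .
\end{equation}
Given $k\in(0,\kappa)$, let $\theta\in(0,D)$ satisfy $c_\eta(\theta)=k$. The definition of $c_\eta$ and scaling show that
\begin{equation}\label{e.young}
as^2\ge k|s|^r-\theta a^{-\eta}\qquad\text{for all }s\in\R .
\end{equation}
By (P3), the number $M(k)=d\log\E[\exp(\theta a^{-\eta})]$ is finite, and it tends to zero as $k\to0$. For every finite $F\subseteq\Z^d$ and every deterministic family $\mathcal U$ of functions, \eqref{e.young} and independence yield
\begin{equation}\label{e.expr}
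\E\Bigl[\sup_{u\in\mathcal U}e^{-\En_F(u)}\Bigr]\le\exp\Bigl(M(k)|F|-k\inf_{u\in\mathcal U}\sum_{x\in F}|\nabla u(x)|_r^r\Bigr).
\end{equation}
When $\eta=d/2$ we need the same bound with exponent one. Put $\kappa_1=\kappa$ if $d=2$ and $\kappa_1=\infty$ if $d\ge3$. For $k\in(0,\kappa_1)$, the number $M_1(k)=d\log\E[\exp(k^2/4a)]$ is finite. The inequality $as^2\ge k|s|-k^2/4a$ then gives
\begin{equation}\label{e.exp1}
\E\Bigl[\sup_{u\in\mathcal U}e^{-\En_F(u)}\Bigr]\le\exp\Bigl(M_1(k)|F|-k\inf_{u\in\mathcal U}\sum_{x\in F}|\nabla u(x)|_1\Bigr).
\end{equation}

Let $r_*=2d/(d+2)\in[1,2)$. We have $r\le r_*$, with equality exactly when $\eta=d/2$. The Sobolev inequality
\begin{equation}\label{e.sob}
\|u\|_2\le C\|\nabla u\|_{r_*}
\end{equation}
holds for compactly supported functions, both on $\R^d$ and on $\Z^d$. On the lattice $\|\nabla u\|_{r_*}\le\|\nabla u\|_r$, and therefore $0<S<\infty$.

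\subsection{Existence and convexity of $\psi$}
If $w$ is supported in $\cu^\circ$, then $\nabla w$ vanishes outside $\cu$ and $\sum_{x\in\cu}\nabla w(x)=0$. The quantity $\muD(\cu,p)$ depends only on the variables $a_i(x)$ with $x\in\cu$, so disjoint cubes give independent quantities. It is a quadratic form in $p$, and $0\le\muD(\cu,p)\le|\cu|\,|p|^2$. Consequently
\begin{equation}\label{e.psibounds}
0\le\psi_n(p)\le|p|^2,\qquad|\psi_n(p)-\psi_n(p')|\le(|p|+|p'|)\,|p-p'| .
\end{equation}
Since $\cu_1^\circ$ is empty, we also have $\psi_1(p)=\sum_ih(p_i^2)$.

We will use the following gluing construction twice. Fix $n$ and $f\in C^1(\R^d)$. For large $L$, let $\mathcal Z$ be a subset of $n\Z^d\cap[-CL,CL]^d$. For $z\in\mathcal Z$ put $p_z=\nabla f(z/L)$, and let $w_z$ be the minimizer in the definition of $\muD(z+\cu_n,p_z)$. The maximum principle gives $|w_z|\le\sqrt d\,n|p_z|\le C$. Define
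\begin{equation}\label{e.glued}
u=Lf(\cdot/L)+\sum_{z\in\mathcal Z}w_z,\qquad A=\bigcup_{z\in\mathcal Z}(z+\cu_n).
\end{equation}
On $z+\cu_n$ we have $\nabla u=p_z+\nabla w_z+o(1)$ as $L\to\infty$, with an error which is deterministic and uniform in $z$. Therefore
\begin{equation}\label{e.glue}
\En_A(u)\le\sum_{z\in\mathcal Z}\muD(z+\cu_n,p_z)+o(L^d)\le CL^d,
\end{equation}
and, by independence,
\begin{equation}\label{e.glue2}
-\log\E\bigl[e^{-\En_A(u)}\bigr]\le n^d\sum_{z\in\mathcal Z}\psi_n(p_z)+o(L^d).
\end{equation}

\begin{lemma}\label{l.psi}
The limit $\psi=\lim_n\psi_n=\inf_n\psi_n$ exists. It is convex and satisfies \eqref{e.psibounds}.
\end{lemma}

\begin{proof}
Let $n'\ge n$. Place $\lfloor n'/n\rfloor^d$ disjoint cubes of side $n$ in $\cu_{n'}$, and use the sum of their minimizers as a competitor for $\muD(\cu_{n'},p)$. The proportion of uncovered sites is at most $dn/n'$, and each of them contributes at most $|p|^2$. By independence, $\psi_{n'}(p)\le\psi_n(p)+d|p|^2n/n'$. So the limit exists and equals the infimum.

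Now let $g\in C_c^\infty((0,1)^d)$. Apply the gluing construction with $f=\ell_p+g$, with $L$ a multiple of $n$, and with $\mathcal Z=n\Z^d\cap\cu_L$. Then $A=\cu_L$, and $u-\ell_p$ is supported in $\cu_L^\circ$. Hence the left side of \eqref{e.glue2} is at least $L^d\psi_L(p)$. Letting $L\to\infty$ and then $n\to\infty$, we obtain
\[
\psi(p)\le\int_{(0,1)^d}\psi(p+\nabla g).
\]
Thus the continuous function $\psi$ is quasiconvex. For scalar functions $g$, quasiconvexity is equivalent to convexity \cite[Theorem~5.3]{Dac}.
\end{proof}

\subsection{The relaxed functional}
In this subsection $\eta=d/2$. If $U$ is open and $f\in BV(U)$, we write $Df=\nabla f\,dy+D^sf$ for the Lebesgue decomposition of the derivative, and $|Df|_1=\sum_i|D_if|$. We define
\[
I(f,U)=\int_U\psi(\nabla f)+\kappa_1\,|D^sf|_1(U).
\]

\begin{lemma}\label{l.relax}
Let $f\in BV(\R^d)$ be nonnegative, bounded and compactly supported, with $\|f\|_{L^2}=1$. Then $I(f,\R^d)+\nu\,|\{f>0\}|\ge\chi$.
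\end{lemma}

\begin{proof}
We may assume that $I(f,\R^d)<\infty$. Let $f_\ep$ be a standard mollification of $f$. We claim that
\begin{equation}\label{e.moll}
\int\psi(\nabla f_\ep)\le I(f,\R^d).
\end{equation}
If $\kappa_1=\infty$, then $D^sf=0$ and this is Jensen's inequality. Otherwise $d=2$, $\gamma=1/2$ and $D<\infty$. By convexity, the bound $\psi\le\psi_1$ and \eqref{e.h},
\[
\psi(p+q)-\psi(p)\le\lim_{s\to\infty}s^{-1}\psi(p+sq)\le\kappa_1|q|_1 .
\]
We apply this with $p$ and $q$ equal to the mollifications of $\nabla f$ and $D^sf$. Jensen's inequality then gives \eqref{e.moll}.

Let $G$ be smooth, with $G=0$ on $[0,\delta]$, $0\le G'\le1$ and $|G(s)-s|\le2\delta$ for $s\ge0$. Put $g=G(f_\ep)\in C^1_c(\R^d)$. Since $\psi$ is convex and nonnegative and $\psi(0)=0$, we have $\psi(\nabla g)\le\psi(\nabla f_\ep)$. Moreover,
\[
|\supp g|\le|\{f_\ep\ge\delta\}|\le|\{f>0\}|+\delta^{-1}\|f_\ep-f\|_{L^1}.
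\]
Replacing $g$ by $sg(\cdot/s)$ multiplies the functional in \eqref{e.chi} by $s^d$ and $\|g\|_{L^2}^2$ by $s^{d+2}$. Hence
\[
\chi\,\|g\|_{L^2}^{r_*}\le I(f,\R^d)+\nu\,|\{f>0\}|+\nu\delta^{-1}\|f_\ep-f\|_{L^1}.
\]
We conclude by letting $\ep\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.lower}}

\step1 We show that $0<\chi_*<\infty$. We know that $\chi<\infty$ and $0<S<\infty$, so it remains to show that $\chi>0$ when $\eta=d/2$. In this case $r=r_*\ge1$. The gradient of any competitor for $\muD(\cu,p)$ has average $p$ in $\cu$. So \eqref{e.young} and Jensen's inequality give $\psi(p)\ge k|p|_r^r-M(k)$. Choose $k>0$ so small that $M(k)\le\nu$. Then the functional in \eqref{e.chi} is at least $k\int|\nabla f|_r^r$, which is bounded below by \eqref{e.sob}.

\step2 We treat trapping by weak edges, assuming $D<\infty$. Let $u$ have finite support $A$ and $\|u\|_2=1$. If $V=0$ on $A$, then $\lambda(A)\le\En(u)$. By independence and \eqref{e.h},
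\[
-\log\E\bigl[e^{-t\lambda(A)}\bigr]\le\nu|A|+\sum_{x,i}h\bigl(t(\nabla_iu(x))^2\bigr)
=\Bigl(\kappa\sum_x|\nabla u(x)|_r^r+o(1)\Bigr)t^\gamma .
\]
The constant on the right can be made arbitrarily close to $\kappa S$.

\step3 We treat macroscopic islands, assuming $\eta=d/2$. Let $L=t^{1/(d+2)}$, so that $t^\gamma=L^d$. Fix $n$ and a competitor $f$ in \eqref{e.chi}. Let $\mathcal Z$ consist of those $z\in n\Z^d$ for which $z+\cu_n$ has a point within distance one of $L\supp f$, and define $u$ and $A$ by \eqref{e.glued}. Then $u$ and $\nabla u$ vanish outside $A$, and
\[
|A|\le(|\supp f|+o(1))L^d,\qquad\|u\|_2^2=(1+o(1))\,t ,
\]
uniformly in the conductances. If $V=0$ on $A$, it follows from \eqref{e.glue} that $t\lambda(A)\le\En_A(u)+o(L^d)$. So \eqref{e.glue2} gives
\[
-\log\E\bigl[e^{-t\lambda(A)}\bigr]\le\Bigl(\int\psi_n(\nabla f)+\nu\,|\supp f|+o(1)\Bigr)L^d .
\]
For suitable $f$ and $n$, the constant on the right is arbitrarily close to $\chi$. \qed

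\section{The cost of a macroscopic profile}\label{s.profile}

In this section $\eta=d/2$. Given a scale $L$, we call $(x+[0,1)^d)/L$ the cell of $x\in\Z^d$. We associate with $u:\Z^d\to\R$ the function $f_u$ on $\R^d$ which equals $u(x)/L$ on the cell of $x$. For $U\subseteq\R^d$ we write $U_L=\Z^d\cap LU$.

\begin{proposition}\label{p.profile}
Let $U$ be bounded and open, and let $f\in BV(U)$. Then
\[
\lim_{\sigma\to0}\limsup_{L\to\infty}\frac1{L^d}\log\E\Bigl[\sup\bigl\{e^{-\En_{U_L}(u)}:\|f_u-f\|_{L^1(U)}\le\sigma\bigr\}\Bigr]\le-I(f,U).
\]
\end{proposition}

The supremum is inside the expectation, so $u$ is free to adapt itself to the conductances. We begin with a deterministic lemma which compares an almost affine function with $\muD$. It uses no lower bound on the conductances.

\begin{lemma}\label{l.cutoff}
Let $s\in(0,1)$ and let $\cu$ be a cube of side $n\ge1/s$. Suppose that $\ell$ is affine with slope $p$ and that $n^{-d}\sum_{x\in\cu}|u(x)-\ell(x)|\le s^3n$. Then
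\[
\muD(\cu,p)\le\En_\cu(u)+C(d)\,(1+|p|^2)\,sn^d .
\]
\end{lemma}

\begin{proof}
Let $w$ be the truncation of $u-\ell$ at the levels $\pm s^2n$, and let
\[
\xi(x)=\min\bigl\{1,\ (sn)^{-1}\dist(x,\Z^d\setminus\cu^\circ)\bigr\}.
\]
Then $\xi w$ is supported in $\cu^\circ$. We have $\nabla_i(\xi w)(x)=\xi(x)\nabla_iw(x)+w(x+e_i)\nabla_i\xi(x)$, and the last term is at most $s$ in absolute value. Truncation multiplies each increment by a number in $[0,1]$. Hence
\[
p_i+\nabla_i(\xi w)=\alpha_i\nabla_iu+(1-\alpha_i)p_i+\rho_i,\qquad0\le\alpha_i\le1,\quad|\rho_i|\le s .
\]
Here we can take $\alpha_i(x)=1$ if $\xi(x)=1$ and no truncation occurs at $x$ or $x+e_i$. By Markov's inequality, this condition fails for at most $Csn^d$ sites $x\in\cu$. The convexity of the square and the triangle inequality now give
\[
\muD(\cu,p)^{1/2}\le X^{1/2}+s\,(dn^d)^{1/2},\qquad\text{where } X=\En_\cu(u)+C|p|^2sn^d .
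\]
Since $\muD(\cu,p)\le|p|^2n^d$, this implies $\muD(\cu,p)-X\le2\sqrt d\,|p|\,sn^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.profile}]
Fix $P\ge1$, $k\in(0,\kappa_1)$ and $s\in(0,1)$. Let $\mathcal U$ be the set of $u$ with $\|f_u-f\|_{L^1(U)}\le\sigma$. We choose $\sigma$ small, depending on these parameters, and then take $L$ large.

\step1 We account for the singular part of $Df$. By inner regularity there is a compact Lebesgue null set $\Sigma\subseteq U$ with $|Df|_1(\Sigma)\ge|D^sf|_1(U)-s$. Choose open sets with $\Sigma\subseteq O'\Subset O\Subset U$ and $|\overline O|\le s$. The total variation in $O'$ is lower semicontinuous in $L^1$. So if $\sigma$ is small and $L$ is large, every $u\in\mathcal U$ satisfies
\[
L^{-d}\sum_{x\in O_L}|\nabla u(x)|_1\ge|Df_u|_1(O')\ge|D^sf|_1(U)-2s .
\]
Also $|O_L|\le2sL^d$ for large $L$. By \eqref{e.exp1},
\begin{equation}\label{e.singular}
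L^{-d}\log\E\Bigl[\sup_{u\in\mathcal U}e^{-\En_{O_L}(u)}\Bigr]\le-k\,|D^sf|_1(U)+2s\,(k+M_1(k)).
\end{equation}

\step2 We find cubes on which $f$ is almost affine. By the Calder\'on--Zygmund theorem \cite[Theorem~3.83]{AFP}, for almost every $y\in U$ the average of
\[
|f-f(y)-\nabla f(y)\cdot(\,\cdot-y)|
\]
over the cube of side $l$ centered at $y$ is $o(l)$ as $l\to0$. Almost every $y$ is also a Lebesgue point of $g=\psi(\nabla f)\mathbf 1_{\{|\nabla f|\le P\}}$. By Vitali's theorem, we can cover the set $\{|\nabla f|\le P\}\setminus\overline O$, up to measure $s$, by finitely many disjoint closed cubes $Q_j\subseteq U\setminus\overline O$ with the following property. If $l_j$ is the side of $Q_j$, there is an affine function $\ell^j$ with slope $p_j$, $|p_j|\le P$, such that
\[
\frac1{|Q_j|}\int_{Q_j}|f-\ell^j|\le\frac{s^3l_j}4,\qquad\frac1{|Q_j|}\int_{Q_j}g\le\psi(p_j)+s .
\]
Since $0\le g\le P^2$, it follows that
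\begin{equation}\label{e.vitali}
\sum_j|Q_j|\,\psi(p_j)\ge\int_Ug-(2P^2+|U|)\,s .
\end{equation}

\step3 We conclude. Let $\cu^j$ be a largest lattice cube whose cells lie in $Q_j$. Its side is $n_j=Ll_j+O(1)$. For $u\in\mathcal U$,
\[
n_j^{-d}\sum_{x\in\cu^j}|u(x)-L\ell^j(x/L)|\le(1+o(1))L\Bigl(\frac{s^3l_j}4+\frac\sigma{|Q_j|}\Bigr)+\sqrt d\,P\le s^3n_j ,
\]
provided that $\sigma$ is small and $L$ is large. The sets $O_L$ and $\cu^j$ are disjoint subsets of $U_L$. So Lemma~\ref{l.cutoff} gives, for all $u\in\mathcal U$ at once,
\[
\En_{U_L}(u)\ge\En_{O_L}(u)+\sum_j\muD(\cu^j,p_j)-CP^2s\,|U|L^d .
\]
The terms on the right involve disjoint sets of conductances. We use independence, \eqref{e.singular}, \eqref{e.vitali} and $\psi_{n_j}\ge\psi$. They show that the left side in the proposition is at most
\[
-\int_Ug-k\,|D^sf|_1(U)+C(k,P,U)\,s .
\]
Now let $s\to0$, and then $P\to\infty$ and $k\to\kappa_1$.
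\end{proof}

\section{The proof of Proposition~\ref{p.upper}}\label{s.upper}

\subsection{Flattening the ground state}
We write $\partial A$ for the set of edges with exactly one endpoint in $A$. The next lemma is deterministic.

\begin{lemma}\label{l.flat}
For every $\delta\in(0,1]$ there is $K(d,\delta)$ with the following property. Let $B$ be finite and suppose that $\lambda=\lambda(B)\le1$. Then there is a function $v\ge0$ whose support $A\subseteq B$ is nonempty and connected, and which satisfies
\[
\En(v)\le(1+\delta)\lambda\|v\|_2^2,\qquad|A|\,\|v\|_\infty^2\le K\|v\|_2^2
\]
and
\[
\sum_{x\in A}V(x)+\sum_{e\in\partial A}\sqrt{a(e)}\le K\sqrt\lambda\,|A| .
\]
\end{lemma}

\begin{proof}
Let $u\ge0$ be a ground state in $B$ with $\|u\|_2=1$. Fix $b>1$, to be chosen below. For $\tau>0$ and $s\ge0$, set $T_\tau(s)=\min\{(s-\tau)_+,b\tau\}$. For finite $A$, set
\[
W(A)=\lambda|A|+\sum_{x\in A}V(x)+\sqrt\lambda\sum_{e\in\partial A}\sqrt{a(e)} .
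\]

\step1 We average three quantities with respect to $d\tau/\tau$. By scaling,
\[
\int_0^\infty\|T_\tau(u)\|_2^2\,\frac{d\tau}\tau=\int_0^1T_\tau(1)^2\,\frac{d\tau}\tau\ge\int_{1/(1+b)}^1(1-2\tau)\,\frac{d\tau}\tau\ge\log(1+b)-2 .
\]
For $0\le s'<s$ we have $(T_\tau(s)-T_\tau(s'))^2\le(s-s')\int_{s'}^s\mathbf 1_{\{\tau<y<(1+b)\tau\}}\,dy$. Therefore
\[
\int_0^\infty\En(T_\tau(u))\,\frac{d\tau}\tau\le\log(1+b)\,\En(u)\le\lambda\log(1+b).
\]
Finally, the Cauchy--Schwarz inequality and the bound $\sum_{\{x,y\}}(u(x)+u(y))^2\le4d$, in which the sum is over edges, give
\begin{align*}
\int_0^\infty\tau^2\,W(\{u>\tau\})\,\frac{d\tau}\tau
&=\frac12\Bigl(\lambda+\sum_xV(x)u(x)^2+\sqrt\lambda\sum_{\{x,y\}}\sqrt{a(x,y)}\,|u(x)^2-u(y)^2|\Bigr)\\
&\le(1+\sqrt d)\,\lambda .
\end{align*}

\step2 We select a level and a component. Choose $b(d,\delta)$ so large that
\[
\log(1+b)+1+\sqrt d<(1+\delta)(\log(1+b)-2).
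\]
By Step 1, there is $\tau>0$ such that
\[
\En(T_\tau(u))+\tau^2\,W(\{u>\tau\})<(1+\delta)\lambda\|T_\tau(u)\|_2^2 .
\]
Each of the three terms is additive over the connected components of $\{u>\tau\}$. So for some component $A$, the function $v=T_\tau(u)\mathbf 1_A$ satisfies
\[
\En(v)+\tau^2\,W(A)\le(1+\delta)\lambda\|v\|_2^2 .
\]
This contains the first claim. Since $0<v\le b\tau$ on $A$ and $W(A)\ge\lambda|A|$, it also gives $|A|\,\|v\|_\infty^2\le2b^2\|v\|_2^2$ and $W(A)\le2b^2\lambda|A|$. As $\lambda\le1$, the lemma follows with $K=2b^2$.
\end{proof}

\subsection{Small and large islands}

\begin{proof}[Proof of Proposition~\ref{p.upper}]
Let $L=t^{(1-\gamma)/2}$, so that $m=\lceil RL\rceil$. Let $K$ be given by Lemma~\ref{l.flat}, and put $\ep_t=KL^{-1/2}$. We call $v\ge0$ a \emph{candidate of size $n$} if its support $A\subseteq\cu_m$ is connected and has $n$ elements, and
\begin{equation}\label{e.candidate}
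\|v\|_2^2=t,\qquad\|v\|_\infty^2\le\frac{Kt}n,\qquad\sum_{x\in A}V(x)+\sum_{e\in\partial A}\sqrt{a(e)}\le\ep_tn .
\end{equation}
Let $X_n$ be the supremum of $e^{-\En(v)}$ over the candidates of size $n$, with $X_n=0$ if there are none. We apply Lemma~\ref{l.flat} on the event $\lambda(\cu_m)\le1/L$ and normalize $v$. This gives
\[
e^{-(1+\delta)t\lambda(\cu_m)}\le e^{-Lt^\gamma}+\max_{1\le n\le m^d}X_n .
\]
Fix $\chi'\in(0,\chi_*)$. Since $m$ is polynomial in $t$, it suffices to show that
\begin{equation}\label{e.goal}
\E[X_n]\le\exp\bigl(-(\chi'-o(1))\,t^\gamma\bigr)\qquad\text{uniformly in }n .
\end{equation}

\step1 We treat small $n$. A function $v\ge0$ which satisfies the first two conditions in \eqref{e.candidate} has $\sum|\nabla v|_r^r\ge St^\gamma$. By \eqref{e.sob} and $|\nabla_iv|\le\|v\|_\infty$, it also satisfies
\[
\sum_x|\nabla v(x)|_r^r\ge\|v\|_\infty^{r-r_*}\sum_x|\nabla v(x)|_{r_*}^{r_*}\ge c\,n^{(r_*-r)/2}\,t^\gamma .
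\]
There are at most $m^dC^n$ connected subsets $A\subseteq\cu_m$ of size $n$. For each of them, the gradients of functions supported in $A$ vanish outside a fixed set of at most $(d+1)n$ sites. So \eqref{e.expr} gives, for $k\in(0,\kappa)$,
\begin{equation}\label{e.animals}
\E[X_n]\le m^d\exp\Bigl(C_kn-k\,t^\gamma\max\bigl\{S,\,c\,n^{(r_*-r)/2}\bigr\}\Bigr).
\end{equation}
Since $\kappa S\ge\chi_*$, we can fix $k<\kappa$ and then $\rho>0$ with $kS-C_k\rho\ge\chi'$. This proves \eqref{e.goal} for $n\le\rho t^\gamma$.

\step2 We finish the proof when $\eta<d/2$. In this case $r<r_*$. So \eqref{e.animals} also gives \eqref{e.goal} in the range $\rho t^\gamma<n\le(4\chi'/\nu)\,t^\gamma$.

For larger $n$ we show that a candidate is unlikely to exist. Let $\beta>0$ and $q=\E[e^{-\beta\sqrt a}]\in(0,1)$. Consider site percolation in which each site is closed with probability $q$. The cluster of $x$ is a given finite connected set $A\ni x$ with probability at least $(1-q)^{|A|}q^{|\partial A|}$. As in the usual count of lattice animals \cite[Chapter~5]{Kes}, it follows that
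\[
\sum_{A\ni x\text{ connected},\ |A|=n}q^{|\partial A|}\le(1-q)^{-n}.
\]
We apply the exponential Chebyshev inequality to the last condition in \eqref{e.candidate} and sum over $A$. This yields
\[
\E[X_n]\le\P[X_n>0]\le m^d\Bigl(\frac{e^{\beta\ep_t}\,\E[e^{-\beta V}]}{1-q}\Bigr)^n .
\]
As $\beta\to\infty$ we have $q\to0$ and $\E[e^{-\beta V}]\to e^{-\nu}$. For a large fixed $\beta$ and all large $t$, the right side is therefore at most $m^de^{-\nu n/4}$. This proves \eqref{e.goal} for the remaining $n$.

\step3 From now on $\eta=d/2$, so that $t=L^{d+2}$ and $t^\gamma=L^d$. We reduce to a compact set of profiles. Let $v$ be a candidate of size $n>\rho L^d$. Then $f=f_v$ satisfies
\begin{equation}\label{e.class}
0\le f\le(K/\rho)^{1/2},\qquad f=0\ \text{outside }[0,R+1]^d,\qquad\|f\|_{L^2}=1 .
\end{equation}
Moreover $|Df_v|_1(\R^d)=L^{-d}\sum_x|\nabla v(x)|_1$. By \eqref{e.exp1}, we can fix $C_1$ so large that the candidates with $|Df_v|_1(\R^d)>C_1$ contribute at most $\exp(-\chi L^d)$ to $\E[X_n]$. For the other candidates, $f_v$ belongs to
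\[
\mathcal K=\bigl\{f\in BV(\R^d):f\text{ satisfies \eqref{e.class} and }|Df|_1(\R^d)\le C_1\bigr\}.
\]
This set is compact in $L^1$. Indeed, the uniform bound in \eqref{e.class} ensures that the $L^2$ norm is preserved under $L^1$ limits.

\step4 We estimate the cost of the traps. For $f\in\mathcal K$ and $\sigma>0$, let $\mathcal T_{f,\sigma}$ be the event that some $v$ supported in $\cu_m$ satisfies $\|f_v-f\|_{L^1}\le\sigma$ and $\sum_{x\in\supp v}V(x)\le\ep_tm^d$. This event depends only on $V$. We claim that
\begin{equation}\label{e.traps}
\lim_{\sigma\to0}\limsup_{t\to\infty}L^{-d}\log\P[\mathcal T_{f,\sigma}]\le-\nu\,|\{f>0\}| .
\end{equation}
Fix $b>0$, and let $G$ be the deterministic set of sites on whose cells the average of $f$ exceeds $b$. The cell averages converge to $f$ in $L^1$, so $\liminf L^{-d}|G|\ge|\{f>b\}|$. If $\|f_v-f\|_{L^1}\le\sigma$, then $v$ vanishes on at most $\sigma L^d/b$ sites of $G$. On $\mathcal T_{f,\sigma}$ we therefore have
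\[
\sum_{x\in G}\min\{V(x),1\}\le(\sigma/b+o(1))L^d .
\]
By the exponential Chebyshev inequality, the left side of \eqref{e.traps} is at most
\[
|\{f>b\}|\,\log\E\bigl[e^{-\beta\min\{V,1\}}\bigr]\qquad\text{for every }\beta>0 .
\]
We obtain \eqref{e.traps} by letting $\beta\to\infty$ and $b\to0$.

\step5 We conclude. Let $U=(-1,R+2)^d$ and $f\in\mathcal K$. Every candidate $v$ with $\|f_v-f\|_{L^1}\le\sigma$ satisfies
\[
e^{-\En(v)}\le\mathbf 1_{\mathcal T_{f,\sigma}}\cdot\sup\bigl\{e^{-\En_{U_L}(u)}:\|f_u-f\|_{L^1(U)}\le\sigma\bigr\},
\]
and the two factors on the right are independent. By Lemma~\ref{l.relax},
\[
I(f,U)+\nu\,|\{f>0\}|\ge\chi>\chi' .
\]
So Proposition~\ref{p.profile} and \eqref{e.traps} provide $\sigma=\sigma(f)>0$ such that the product has expectation at most $\exp(-\chi'L^d)$ for large $t$. Finitely many of the open $L^1$ balls with center $f$ and radius $\sigma(f)$ cover $\mathcal K$. Summing over them gives \eqref{e.goal} for all $n>\rho L^d$.
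\end{proof}

\section{Duality and comparison with homogenization}\label{s.constant}

In this section $\eta=d/2$ and $D=\infty$. Thus $\kappa_1=\infty$, and $1/a$ has all exponential moments.

\subsection{Proof of Theorem~\ref{t.constant}(i)}
The assertions about $\psi_n$ are contained in Lemma~\ref{l.psi}.

\step1 We show that $\varphi_n^*\le\psi$. Maximizing over each edge separately gives
\[
0\le\varphi_n(q)\le\varphi_1(q)=\sum_{i=1}^d\log\E\bigl[e^{q_i^2/4a}\bigr]<\infty .
\]
Let $L$ be a multiple of $n$. We restrict the minimizer for $\muD(\cu_L,p)$ to the subcubes of side $n$. Its gradient has average $p$ in $\cu_L$, so
\[
\muD(\cu_L,p)\ge L^d\,p\cdot q-\sum_{z\in n\Z^d\cap\cu_L}\muN(z+\cu_n,q).
\]
By independence, $\psi(p)\ge p\cdot q-\varphi_n(q)$. This proves the claim. It also shows that $\psi^*$ is finite, and hence continuous.

\step2 We remove a boundary layer. Let $U=(0,1)^d$, $\delta\in(0,1)$, $q'=q/(1-\delta)$ and $\xi\in C_c^1(U;[0,1])$. For integer $L$, put
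\begin{align*}
X&=\sup_u\Bigl(\sum_{x\in\cu_L}\xi(x/L)\,q'\cdot\nabla u(x)-\En_{\cu_L}(u)\Bigr),\\
Y&=\sum_{x\in\cu_L}\sum_{i=1}^d\frac{(1-\xi(x/L))^2q_i^2}{4\delta^2a_i(x)} .
\end{align*}
Write $q=\xi q+(1-\xi)q$, and split the energy in the proportions $1-\delta$ and $\delta$. This gives $\muN(\cu_L,q)\le(1-\delta)X+\delta Y$. By H\"older's inequality,
\begin{equation}\label{e.layer}
\limsup_{L\to\infty}\varphi_L(q)\le(1-\delta)\limsup_{L\to\infty}L^{-d}\log\E[e^X]+\delta\int_U\varphi_1\Bigl(\frac{(1-\xi)q}\delta\Bigr).
\end{equation}

\step3 We show that $\limsup L^{-d}\log\E[e^X]\le\psi^*(q')$. We may normalize $u$ so that $\int_Uf_u=0$. Let $k=|q'|+1$. If $\sum_{\cu_L}|\nabla u|_1>C_1L^d$, then the expression in the definition of $X$ is at most $-C_1L^d+\sum_{x,i}k^2/4a_i(x)$. For large $C_1$, these functions contribute at most one to $\E[e^X]$, which is harmless because $\psi^*\ge0$.

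For the other functions, $f_u$ lies in the set of $f\in BV(U)$ with mean zero and $|Df|_1(U)\le C_1$, which is compact in $L^1(U)$. Uniformly over these functions,
\[
L^{-d}\sum_{x\in\cu_L}\xi(x/L)\,q'\cdot\nabla u(x)=-\int_Uf_u\,q'\cdot\nabla\xi+o(1),
\]
and the integral is continuous in $f_u\in L^1(U)$. We apply Proposition~\ref{p.profile} with a finite covering, as in Step 5 of the proof of Proposition~\ref{p.upper}. Since $I(f,U)=\infty$ unless $f\in W^{1,1}(U)$, the upper limit in question is at most
\[
\sup_{f\in W^{1,1}(U)}\int_U\bigl(\xi q'\cdot\nabla f-\psi(\nabla f)\bigr)\le\int_U\psi^*(\xi q')\le\psi^*(q').
\]
The last inequality holds because $\psi^*$ is convex and nonnegative and vanishes at zero.

\step4 In \eqref{e.layer}, let $\xi$ increase to $1$ and then let $\delta\to0$. We obtain $\limsup_n\varphi_n(q)\le\psi^*(q)$. Hence $\liminf_n\varphi_n^*(p)\ge p\cdot q-\psi^*(q)$ for every $q$. Since $\psi$ is convex and continuous, the supremum of the right side over $q$ is $\psi(p)$. \qed

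\subsection{Proof of Theorem~\ref{t.constant}(ii)}

\step1 We show that $\psi(p)<\bar a|p|^2$ for $p\ne0$. The idea is that lowering a proportion $s$ of the conductances saves energy of order $s$ and costs entropy of order $s^2$.

Let $a'$ be an independent copy of the conductances, and let $s\in(0,1)$. Form $a^s$ by replacing $a(e)$ with $\min\{a(e),a'(e)\}$ with probability $s$, independently for each edge. The law of $\min\{a(e),a'(e)\}$ has a density with values in $[0,2]$ with respect to the law of $a(e)$. So the density of $a^s(e)$ lies in $[1-s,1+s]$, and its relative entropy is at most $s^2$. Writing $\muD^s$ for the quantity $\muD$ of the field $a^s$, the entropy inequality gives
\begin{equation}\label{e.entropy}
\psi_n(p)\le n^{-d}\,\E[\muD^s(\cu_n,p)]+ds^2 .
\end{equation}
Let $u=\ell_p+w$ be the minimizer for the field $a$, and use it as a competitor for $a^s$. With $g(b)=\E[(b-a)_+]$, we get
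\begin{equation}\label{e.gain}
\E[\muD^s(\cu_n,p)]\le\E[\muD(\cu_n,p)]-s\sum_e\E\bigl[g(a(e))\,(\nabla u(e))^2\bigr].
\end{equation}
The sum is over the edges $e=(x,x+e_i)$ with $x\in\cu_n$.

Let $j(e)=a(e)\nabla u(e)$ be the current. When the other conductances are fixed, $|j(e)|$ is nondecreasing in $a(e)$. This is clear if the boundary condition determines $\nabla u(e)$. Otherwise, the least energy of the other edges subject to $\nabla u(e)=y$ has the form $\alpha(y-y_0)^2+\text{const}$ with $\alpha\ge0$, and then $|j(e)|=\alpha|y_0|\,a(e)/(\alpha+a(e))$. The function $g$ is nondecreasing too. So $a\le1$ and Chebyshev's association inequality give
\[
\E\bigl[g(a(e))\,(\nabla u(e))^2\bigr]\ge\E\bigl[g(a(e))\,j(e)^2\bigr]\ge\vartheta\,\E[j(e)^2],\qquad\vartheta=\E[g(a)] .
\]
Here $\vartheta>0$ because $a$ is not deterministic. Testing the equation for $u$ with $w$ gives $\muD(\cu_n,p)=\sum_{x,i}p_i\,j(x,x+e_i)$. By the Cauchy--Schwarz inequality,
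\[
\sum_e\E[j(e)^2]\ge\frac{\E[\muD(\cu_n,p)]^2}{n^d|p|^2}.
\]
We insert these bounds in \eqref{e.gain} and \eqref{e.entropy}, and let $n\to\infty$. The result is
\[
\psi(p)\le\bar a|p|^2-s\vartheta\bar a^2|p|^2+ds^2 ,
\]
and the claim follows by taking $s$ small.

\step2 We prove the upper bound for $\Lambda$. For $b\ge0$, let $\chi_0(b)$ be the infimum \eqref{e.chi} with $b|p|^2$ in place of $\psi(p)$. By the Faber--Krahn inequality,
\[
\chi_0(b)=\inf_{R>0}\bigl(b\lambda_dR^{-2}+\nu\omega_dR^d\bigr)=c_{d/2}\bigl(\nu\,\omega_d(b\lambda_d)^{d/2}\bigr).
\]
Since $c_{d/2}$ is strictly increasing, we must show that $\chi_0(a_-)<\chi<\chi_0(\bar a)$. Let $f\ge0$ be the normalized principal eigenfunction of the optimal ball for $b=\bar a$, extended by zero. By Lemma~\ref{l.relax} and Step 1,
\[
\chi\le\int\psi(\nabla f)+\nu\,|\{f>0\}|<\chi_0(\bar a).
\]

\step3 We prove the lower bound. If $a_-=0$, it states that $\chi>0$, which we know. Suppose that $a_->0$. The inequality $\psi(p)\ge p\cdot q-\varphi_1(q)$ with $q=2a_-p$ reads
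\[
\psi(p)\ge a_-|p|^2+\sum_{i=1}^dG(p_i),\qquad G(y)=-\log\E\Bigl[\exp\Bigl(-a_-y^2\Bigl(1-\frac{a_-}a\Bigr)\Bigr)\Bigr].
\]
The function $G$ is increasing in $|y|$ and positive for $y\ne0$. In particular $\chi\ge\chi_0(a_-)$. Suppose that equality holds, and let $f_j$ be a minimizing sequence for \eqref{e.chi}. Then $\sum_i\int G(\partial_if_j)\to0$, so $\nabla f_j\to0$ in measure. The norms $\|\nabla f_j\|_{L^2}$ and the measures $|\supp f_j|$ are bounded. Since $r_*<2$, it follows that $\|\nabla f_j\|_{L^{r_*}}\to0$. This contradicts \eqref{e.sob}. \qed

\section{Quenched asymptotics: the proof of Theorem~\ref{t.quenched}}\label{s.quenched}

The passage from a Lifshitz tail to quenched asymptotics is well understood for the Laplacian \cite{Szn,BK,Fuk}. We check that it can be made for \eqref{e.H} with no loss in the constant. We use the standard fact that $dN$ is the almost sure weak limit of the normalized counting measures of the Dirichlet eigenvalues of $H$ in large boxes \cite{PF}.

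\step1 We show that, for all $E>0$ and $m\ge1$,
\begin{equation}\label{e.bracket}
(m+1)^{-d}\,\P[\lambda(\cu_m)\le E]\le N(E)\le m^d\,\P\bigl[\lambda(\cu_m)\le E+2C_0m^{-2}\bigr].
\end{equation}
No edge joins two of the cubes $z+\cu_m$ with $z\in(m+1)\Z^d$. The first inequality therefore follows from the min--max principle, applied to the ground states of these cubes. For the second, delete from a large box every site which belongs to a cube $\cu$ of side $m$ with $\lambda(\cu)\le E+2C_0m^{-2}$. By \eqref{e.ims}, the principal eigenvalue of the remaining set exceeds $E+C_0m^{-2}$. By the min--max principle, the number of eigenvalues of the box below this level is at most the number of deleted sites. The ergodic theorem now gives the claim.

\step2 We prove the upper bound. Put $E_t=(\Lambda/(d\log t))^{1/\eta}$. Theorem~\ref{t.main} gives, for every fixed $b>0$,
\begin{equation}\label{e.Nt}
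N(bE_t)=t^{-db^{-\eta}+o(1)} .
\end{equation}
Fix $\delta\in(0,1/2)$. By \eqref{e.bracket} and \eqref{e.Nt}, we have $\P[\lambda(B_t)\le(1-\delta)E_t]\le t^{-c}$ for large $t$. We apply the Borel--Cantelli lemma along $t=2^j$ and use the monotonicity of $\lambda(B_t)$. It follows that almost surely $\lambda(B_t)\ge(1-2\delta)E_t$ for all large $t$. Then \eqref{e.Zup} gives $\log Z_t\le-(1-2\delta-o(1))\,tE_t$.

\step3 We prove the lower bound. Since $Z_t$ is nonincreasing, it suffices to consider integer $t$. Let $m=\lceil1/E_t\rceil$, so that $m^{-2}=o(E_t)$. By \eqref{e.bracket} and \eqref{e.Nt}, there is $\alpha=\alpha(\delta)\in(0,1)$ such that, for large $t$,
\[
\P[\lambda(\cu_m)\le(1+2\delta)E_t]\ge t^{-d+2\alpha}.
\]
The box of radius $t^{1-\alpha/d}$ contains $t^{d-\alpha-o(1)}$ disjoint translates of $\cu_m$ which are not joined by edges, and their principal eigenvalues are independent. By the Borel--Cantelli lemma, almost surely for all large $t$ one of them, say $\cu$, has $\lambda(\cu)\le(1+2\delta)E_t$. By (P3) and the same lemma, almost surely all conductances in $B_t$ exceed $1/t$ for large $t$.

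Let $x$ be a maximum point of the nonnegative ground state in $\cu$. The walk started at $x$ survives for time $t$ with probability at least $e^{-t\lambda(\cu)}$. Take a shortest lattice path from $0$ to $x$. Its length is $n\le Ct^{1-\alpha/d}$. With probability at least $(t^{-1}e^{-2d-\|V\|_\infty})^n$, the walk started at $0$ follows this path, jumping once in each unit interval of time, and is not killed before time $n$. Since $n\log t=o(tE_t)$, the Markov property gives
\[
\log Z_t\ge-(1+2\delta+o(1))\,tE_t .
\]
Letting $\delta\to0$ along a sequence completes the proof. \qed

\end{document}
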